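\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vn}{\vc{n}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{{\rm d}}
\newcommand{\dx}{\,\D x}
\newcommand{\dt}{\,\D t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\En}{\mathcal{E}}
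\newcommand{\Ecd}{\mathcal{E}_{\rm cg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbb{E}}

\title{Statistical solutions to the barotropic Navier--Stokes system\\ with adiabatic exponent $\gamma>5/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fanelli and Feireisl constructed statistical solutions $\{M_t\}_{t\ge0}$ of the barotropic Navier--Stokes system in a bounded domain with in/out flow boundary conditions. In three dimensions their theorem requires $\gamma>3/2$, and gives $M_{t+s}=M_t\circ M_s$ for almost all $s$. We improve it in both respects.
\begin{itemize}
\item The theorem holds for every $\gamma>5/4$. In particular, finite energy weak solutions exist in this range.
\item The semigroup identity holds for all $s$ outside a set of Hausdorff dimension at most $\alpha(\gamma)<1$.
\end{itemize}
Both statements follow from an estimate that excludes concentration of the energy, up to the boundary and with an algebraic rate.
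\end{abstract}

\section{Introduction}

Weak solutions of the compressible Navier--Stokes system are not known to be determined by their data. To propagate a probability distribution of data, one must therefore select a solution for each datum, measurably and consistently in time. Fanelli and Feireisl \cite{FF} did this for a barotropic fluid driven through the boundary of a bounded domain. They used the method of Krylov \cite{Kry}, in the deterministic form due to Cardona and Kapitanski \cite{CK}; see also \cite{Bas,BFH}. The resulting family of Markov operators is called a \emph{statistical solution}.

In three dimensions, the main theorem of \cite{FF} inherits the restriction $\gamma>3/2$ from the existence theory of Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}, which was extended to in/out flow by Chang, Jin and Novotn\'y \cite{CJN}. This excludes air, for which $\gamma=7/5$. For $6/5<\gamma\le3/2$, Hu \cite{Hu} obtained solutions outside an exceptional set. The threshold has recently been passed in domains without boundary. Hong, Peng and Zhu \cite{HPZ} construct weak solutions on the torus for $\gamma>4/3$, and state in a remark that their method extends to smooth bounded domains. Liu and Zhang \cite{LZ} reach $\gamma>9/8$ in the whole space. For in/out flow, and for statistical solutions, we know of no result below $3/2$.

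Our goal is to prove the following.
\begin{itemize}
\item Finite energy weak solutions in a bounded $C^2$ domain, with general in/out flow, exist and are weakly sequentially stable for $\gamma>5/4$.
\item The main theorem of \cite{FF} holds in the same range.
\item The exceptional times in the semigroup property form a set of dimension less than one. This improves \cite{FF} also when $\gamma>3/2$.
\end{itemize}
The range contains the exponents $7/5$, $4/3$ and $9/7$. It does not reach the whole space exponent of \cite{LZ}.

\subsection{Problem formulation}

Throughout, $\Omega\subset R^3$ is a bounded domain of class $C^2$ with outer normal $\vn$. The density $\vr$, the velocity $\vu$ and the momentum $\vm=\vr\vu$ satisfy
\begin{equation}\label{NS}
\begin{split}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)&=\Div\mathbb S+\vr\vc g,
\end{split}
\end{equation}
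where
\[
\mathbb S=\mu\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\lambda\Div\vu\,\mathbb I,\qquad\mu>0,\ \lambda\ge0 .
\]
The boundary and initial conditions are
\begin{equation}\label{BC}
\vu|_{\partial\Omega}=\vu_B,\qquad \vr|_{\Gamma_{\rm in}}=\vr_B,\qquad [\vr,\vm](0,\cdot)=[\vr_0,\vm_0],
\end{equation}
with $\Gamma_{\rm in}=\{x\in\partial\Omega\ |\ \vu_B\cdot\vn<0\}$.

\subsection{Concentration of energy}

For $\gamma\le3/2$, the energy bounds do not prevent $\vr|\vu|^2$ from concentrating. Interior estimates are not enough for a selection. A solution can be restarted from its state $[\vr,\vm](s)$ only if no energy is left in a defect measure on $\partial\Omega$.

We integrate the momentum flux $\vr\vu\otimes\vu+p\mathbb I$ in time. The result is a positive semi--definite tensor whose divergence is controlled in $L^1+W^{-1,2}$, and such tensors satisfy a bilinear inequality (Lemma \ref{Lbil}). The equation of continuity turns this into a bound on local averages of $|\vm|$ in an arbitrary box (Lemma \ref{Lbox}). At distance $h$ from the boundary we use flat boxes of size $h^{3/4}\times h^{3/4}\times h$ over times of order $h^{5/4}$. Their contributions can be summed thanks to a two--scale estimate of the normal stress (Lemma \ref{Lwall}).

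Several ideas are borrowed. The use of positivity of the momentum flux goes back to Serre's compensated integrability \cite{Serre}. Lemma \ref{Lbil} is related to his mixed determinants \cite{Serre2} and to interaction Morawetz inequalities \cite{CKSTT}. Its proof uses a potential estimate familiar from steady flows, see \cite{PW}. The plan of deriving a momentum bound slightly better than $L^2_tW^{-1,2}_x$ from an estimate that tolerates an $L^2$ stress is that of Liu and Zhang \cite{LZ}. Compactness of the density is obtained by the method of Lions \cite{Lions} and Feireisl \cite{Fei}.

The paper is organized as follows.
\begin{itemize}
\item Sections \ref{W} and \ref{M} contain the definitions and the main result.
\item Section \ref{A} excludes concentration of the energy.
\item Section \ref{E} proves stability and existence of weak solutions.
\item Section \ref{S} constructs the selection, and Section \ref{P} completes the proof.
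\item Section \ref{C} lists what remains open.
\end{itemize}

\section{Weak solutions to the Navier--Stokes system}\label{W}

As in \cite{FF}, we assume
\begin{equation}\label{EOS}
p\in C^1[0,\infty),\quad p(0)=0,\quad p'>0\ \mbox{in}\ (0,\infty),\quad
\underline p\vr^{\gamma-1}\le p'(\vr)\le\Ov p\vr^{\gamma-1}\ \mbox{for}\ \vr>1,
\end{equation}
with $0<\underline p\le\Ov p$. We fix a pressure potential $P$, so that $\vr P'-P=p$ and $P(0)=0$. It is convex, bounded below, and comparable to $\vr^\gamma$ for large $\vr$. The boundary data and the force are collected in
\begin{equation}\label{dB}
\vc d_B=[\vr_B,\vu_B,\vc g]\in C(\partial\Omega)\times C^1(\Ov\Omega;R^3)\times C(\Ov\Omega;R^3),\qquad\vr_B\ge\underline\vr>0 .
\end{equation}
The energy is the convex, lower semicontinuous functional
\[
\En(\vr,\vm|\vu_B)=\intO{\Big[\frac{|\vm-\vr\vu_B|^2}{2\vr}+P(\vr)\Big]} .
\]
The integrand is $0$ at $[\vr,\vm]=0$, and $\infty$ at all other points with $\vr\le0$. Along a solution we write $\En(t)$. A function $b\in C^1[0,\infty)$ is called \emph{admissible} if $b'$ has bounded support.

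\begin{Definition}[Finite energy weak solution]\label{Dweak}
A pair $[\vr,\vm]$ is a \emph{finite energy weak solution} with data $[\vr_0,\vm_0,\En_0,\vc d_B]$ if the following holds.
\begin{itemize}
\item {\bf Regularity.} For every $T>0$,
\begin{gather*}
0\le\vr\in C_{\rm weak}([0,T];L^\gamma(\Omega)),\qquad \vm\in C_{\rm weak}([0,T];L^{\frac{2\gamma}{\gamma+1}}(\Omega)),\\
\vm=\vr\vu,\qquad\vu-\vu_B\in L^2(0,T;W^{1,2}_0(\Omega)),\qquad \En\in L^\infty(0,T).
\end{gather*}
There is a boundary density $0\le\vr\in L^\gamma((0,T)\times\partial\Omega;|\vu_B\cdot\vn|\,\D S\dt)$, equal to $\vr_B$ on $\Gamma_{\rm in}$.

\item {\bf Equation of continuity.} For $\varphi\in C^1_c([0,\infty)\times\Ov\Omega)$,
\begin{equation}\label{cont}
\int_0^\infty\!\!\intO{[\vr\partial_t\varphi+\vm\cdot\Grad\varphi]}\dt
=\int_0^\infty\!\!\int_{\partial\Omega}\varphi\vr\,\vu_B\cdot\vn\,\D S\dt-\intO{\vr_0\varphi(0)} .
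\end{equation}
For admissible $b$ and $\varphi\in C^1_c([0,\infty)\times(\Omega\cup\Gamma_{\rm in}))$,
\begin{equation}\label{ren}
\begin{split}
\int_0^\infty\!\!&\intO{\big[b(\vr)(\partial_t\varphi+\vu\cdot\Grad\varphi)-(\vr b'(\vr)-b(\vr))\varphi\,\Div\vu\big]}\dt\\
&=\int_0^\infty\!\!\int_{\Gamma_{\rm in}}\varphi\, b(\vr_B)\vu_B\cdot\vn\,\D S\dt-\intO{b(\vr_0)\varphi(0)} .
\end{split}
\end{equation}

\item {\bf Momentum equation.} For $\bfphi\in C^1_c([0,\infty)\times\Omega;R^3)$,
\begin{equation}\label{mom}
\int_0^\infty\!\!\intO{\big[\vm\cdot\partial_t\bfphi+(\vm\otimes\vu+p(\vr)\mathbb I-\mathbb S):\Grad\bfphi+\vr\vc g\cdot\bfphi\big]}\dt=-\intO{\vm_0\cdot\bfphi(0)} .
\end{equation}

\item {\bf Energy balance.} For $0\le\psi\in C^1_c[0,\infty)$,
\begin{equation}\label{en}
-\int_0^\infty\psi'\En\dt\le\psi(0)\En_0+\int_0^\infty\psi\,\mathcal P\dt,
\end{equation}
where, with $\vv=\vu-\vu_B$,
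\[
\mathcal P=\intO{\big[\vr(\vc g-(\vu\cdot\Grad)\vu_B)\cdot\vv-p(\vr)\Div\vu_B-\mathbb S:\Grad\vv\big]}-\int_{\partial\Omega}P(\vr)\vu_B\cdot\vn\,\D S .
\]
\end{itemize}
\end{Definition}

This is \cite[Definition 2.1]{FF} with one additional requirement: following \cite{CJN}, the test functions in \eqref{ren} may be nonzero on $\Gamma_{\rm in}$. The term $\frac12\vm\cdot\Grad|\vu_B|^2$ in $\mathcal P$ carries the plus sign, as in \cite{BFN}; its sign is misprinted in the preprint version of \cite{FF}.

By \eqref{en}, the function $\En-\int_0^t\mathcal P$ agrees a.e. with a non--increasing one. Hence $\En$ has a c\`agl\`ad representative,
\begin{equation}\label{cg}
\Ecd(0)=\En_0,\qquad\Ecd(t)=\lim_{\tau\to0+}\frac1\tau\int_{t-\tau}^t\En(t')\,\D t'\ \ge\ \En(t)\quad\mbox{for all}\ t>0 .
\end{equation}
The inequality follows from weak lower semicontinuity.

\subsection{Renormalization}

We fix a smooth non--increasing function $\eta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We set $T_k(z)=\int_0^z\eta(y/k)\,\D y$.

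We use the lemma of DiPerna and Lions \cite{DL} in the following form. Let $0\le f\in L^2_{\rm loc}$, $\vu\in L^2_{\rm loc}(W^{1,2}_{\rm loc})$ and $G\in L^1_{\rm loc}$ satisfy $\partial_tf+\Div(f\vu)=G$. Then
\begin{equation}\label{DPL}
\partial_tb(f)+\Div(b(f)\vu)+(fb'(f)-b(f))\Div\vu=b'(f)G
\end{equation}
for admissible $b$. If $f$ is bounded, it is continuous in time with values in $L^1_{\rm loc}$. Initial conditions are included by setting $f=f(0)$, $\vu=0$, $G=0$ for $t<0$.

For a weak solution, $T_k(\vr)\to\vr$ in $L^\infty(0,T;L^1(\Omega))$ as $k\to\infty$. Consequently $\vr\in C([0,T];L^1(\Omega))$.

\section{Main result}\label{M}

\subsection{Data space and statistical solution}

The data space is
\[
\mathcal D=\big\{z=[\vr_0,\vm_0,\vc d_B]\ \big|\ \vc d_B\ \mbox{satisfies \eqref{dB}},\ \En(\vr_0,\vm_0|\vu_B)<\infty\big\},
\]
where $[\vr_0,\vm_0]$ carries the topology of $W^{-3,2}(\Omega;R^4)$. We denote by $\mathfrak P[\mathcal D]$ the set of Borel probability measures on $\mathcal D$.

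\begin{Definition}[Statistical solution, \cite{FF}]\label{Dstat}
A family of maps $M_t:\mathfrak P[\mathcal D]\to\mathfrak P[\mathcal D]$, $t\ge0$, is a \emph{statistical solution} if the following holds.
\begin{itemize}
\item $M_t\mathcal V$ is the pushforward of $\mathcal V$ under $U_t$, where
\[
U:[0,\infty)\times\mathcal D\to\mathcal D,\qquad U_t(z)=[\vr(t),\vm(t),\vc d_B],
\]
is Borel, and $[\vr,\vm]$ is a finite energy weak solution with data $z$ and $\En_0=\En(\vr_0,\vm_0|\vu_B)$.
\item For each $\mathcal V$, we have $M_{t+s}\mathcal V=M_t(M_s\mathcal V)$ for all $t\ge0$ and a.a. $s\ge0$.
\end{itemize}
\end{Definition}

The other properties listed in \cite[Definition 3.1]{FF} follow from the first item. Indeed, $M_0$ is the identity, $M_t$ is affine and maps Dirac masses to Dirac masses, and $t\mapsto M_t\mathcal V$ is weakly continuous.

Given $r_1,\dots,r_n\in W^{3,2}_0(\Omega)$ and $\vw_1,\dots,\vw_n\in W^{3,2}_0(\Omega;R^3)$, we define two vectors in $R^{2n+1}$:
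\begin{align*}
Y&=\Big[\intO{\vr r_i},\ \intO{\vm\cdot\vw_i},\ \En(\vr,\vm|\vu_B)\Big],\\
\mathcal F&=\Big[\intO{\vm\cdot\Grad r_i},\ \intO{\big[(\vm\otimes\vu+p(\vr)\mathbb I-\mathbb S):\Grad\vw_i+\vr\vc g\cdot\vw_i\big]},\ \mathcal P\Big].
\end{align*}
Here $Y$ is a function on $\mathcal D$, while $\mathcal F=\mathcal F(t;z)$ is evaluated along the solution starting from $z$.

\subsection{Main result}

\begin{Theorem}\label{Tmain}
Let $\Omega\subset R^3$ be a bounded $C^2$ domain, and let $p$ satisfy \eqref{EOS} with
\[
\gamma>\frac54 .
\]
Then the problem \eqref{NS}, \eqref{BC} admits a statistical solution $\{M_t\}_{t\ge0}$. Moreover, there is $\alpha=\alpha(\gamma)<1$ such that the following holds for every $\mathcal V\in\mathfrak P[\mathcal D]$.
\begin{itemize}
\item There is a Borel set $\mathcal N\subset(0,\infty)$ of zero $\alpha$--dimensional Hausdorff measure such that
\begin{equation}\label{semi}
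M_{t+s}\mathcal V=M_t(M_s\mathcal V)\quad\mbox{for all}\ t\ge0\ \mbox{and all}\ s\in[0,\infty)\setminus\mathcal N .
\end{equation}
\item Let $0\le\psi\in C^1_c[0,\infty)$. Let $\Phi\in C^1(R^{2n+1})$ have bounded gradient and be non--decreasing in the last variable. Then
\begin{equation}\label{Liou}
\begin{split}
-\int_0^\infty\psi'\int_{\mathcal D}\Phi(Y)\,\D(M_t\mathcal V)\dt&\le\psi(0)\int_{\mathcal D}\Phi(Y)\,\D\mathcal V\\
&\quad+\int_{\mathcal D}\int_0^\infty\psi\,\nabla\Phi(Y(U_tz))\cdot\mathcal F(t;z)\dt\,\D\mathcal V(z),
\end{split}
\end{equation}
whenever the integrals converge absolutely.
\end{itemize}
\end{Theorem}

For $\gamma>3/2$, and with $\mathcal N$ merely of zero Lebesgue measure, this is the three--dimensional case of \cite[Theorem 3.4, Corollary 3.6]{FF}. The integrals in \eqref{Liou} converge, for instance, if the initial energy and the norm of $\vc d_B$ are bounded $\mathcal V$--a.s.

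\section{Absence of energy concentration}\label{A}

This section uses neither the boundary conditions nor the energy inequality. We fix $T>0$ and functions $\vr\ge0$, $\vu$, $\Pi$ on $(0,T)\times\Omega$. We assume that they satisfy, in the sense of distributions, the equation of continuity, its renormalized form, and
\begin{equation}\label{flux}
\partial_t\vm+\Div\mathbb M=\Div\mathbb S+\vr\vc g,\qquad\vm=\vr\vu,\quad\mathbb M=\vr\vu\otimes\vu+\Pi\,\mathbb I .
\end{equation}
We put $e=\tr\mathbb M$ and suppose that
\begin{equation}\label{K}
1+\vr^\gamma\le K\Pi,\qquad\|e\|_{L^\infty(0,T;L^1(\Omega))}+\|\vu\|_{L^2(0,T;W^{1,2}(\Omega))}+\|\vc g\|_{L^\infty}\le K .
\end{equation}
The constants in $\lesssim$ depend only on $K,T,\Omega,\gamma,\mu,\lambda$. The symbol $\iint$ denotes integration in time and space.

\begin{Theorem}\label{Ttail}
If $\gamma>5/4$, there is $\kappa=\kappa(\gamma)\in(0,1/4)$ such that
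\begin{equation}\label{tail}
\iint_{\{|\vu|>k\}}\vr|\vu|^2+\iint_{\{\vr>k\}}\Pi\lesssim k^{-\kappa}\quad\mbox{for all}\ k\ge1 .
\end{equation}
\end{Theorem}

Lowering $\gamma$ preserves \eqref{K}, up to doubling $K$. In this section we may therefore assume
\[
\frac54<\gamma\le\frac32,\qquad\ep:=\frac16\Big(\gamma-\frac54\Big)\le\frac1{24} .
\]

Let $d(x)={\rm dist}(x,\partial\Omega)$. We write $[f]_r(x)$ for the mean of $f$ over the ball $B(x,r)$. We write $f_s=J_s*f$ for the spatial convolution with a standard radial mollifier supported in $B(0,s)$. For $d(x)>s$, set
\[
\mathcal I_s(t,x)=\int_{B(x,s)}\frac{|\Grad\vu(t,y)|}{|x-y|^2}\,\D y .
\]
The usual potential estimate for Sobolev functions gives, almost everywhere,
\begin{equation}\label{pot}
|\vu-\vu_s|(x)\lesssim s^{-3}\int_{B(x,s)}|\vu(x)-\vu(y)|\,\D y\lesssim\mathcal I_s(x).
\end{equation}
A dyadic decomposition of the kernel and the Cauchy--Schwarz inequality give
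\begin{equation}\label{dual}
\iint f\,\mathcal I_s\lesssim\sum_{r=2^{-j}s,\ j\ge0}r\,\|[f]_r\|_{L^2_{t,x}}
\end{equation}
for $f\ge0$ supported in $\{d>s\}$.

\subsection{A bilinear inequality}

For symmetric matrices, let $\mathcal Q(\mathbb A,\mathbb B)=\tr\mathbb A\,\tr\mathbb B-\mathbb A:\mathbb B$. This form is non--negative if $\mathbb A,\mathbb B\ge0$.

\begin{Lemma}\label{Lbil}
Let $\Sigma\in L^1$ be a symmetric positive semi--definite tensor field on $R^3$ with $\Div\Sigma=\Div S+F$. Suppose that $\Sigma$, $S$ and $F$ are supported in $[-4,4]^3$, and put $A=\|S\|_{L^2}+\|F\|_{L^1}$. Then
\[
\int_{R^3}\int_{R^3}\frac{\mathcal Q(\Sigma(x),\Sigma(y))}{|x-y|^{2-\ep}}\dx\,\D y\lesssim A^2 .
\]
\end{Lemma}

\begin{proof}
By mollification and Fatou's lemma, we may assume that all fields are smooth and supported in $C=[-5,5]^3$. Let $\sigma=\tr\Sigma$.

We first test the equation with $\Grad|x-y|^{1+\ep}$, where $y\in C$. The eigenvalues of the Hessian are positive and comparable to $|x-y|^{\ep-1}$, which belongs to $L^2(C)$. Hence
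\begin{equation}\label{Morrey}
\sup_{y\in C}\int\frac{\sigma(x)}{|x-y|^{1-\ep}}\dx\lesssim A,\qquad\mbox{and in particular}\quad\|\sigma\|_{L^1}\lesssim A .
\end{equation}
By the composition formula for Riesz kernels,
\begin{equation}\label{Riesz}
\big\||\cdot|^{\ep-2}*\sigma\big\|_{L^2}^2=c(\ep)\int\!\!\int\frac{\sigma(x)\sigma(y)}{|x-y|^{1-2\ep}}\dx\,\D y\lesssim A^2 .
\end{equation}

Now let $\phi(z)=|z|^\ep$ and $\mathbb H=\nabla^2\phi$. The eigenvalues of $|z|^{2-\ep}\mathbb H$ are $\ep(\ep-1),\ep,\ep$. So the trace of $\mathbb H$ on any two--dimensional subspace is at least $\ep^2|z|^{\ep-2}$. We claim that
\begin{equation}\label{2conv}
\tr\mathbb B\,(\mathbb H:\mathbb A)+\tr\mathbb A\,(\mathbb H:\mathbb B)-2\tr(\mathbb A\mathbb H\mathbb B)\ge\ep^2|z|^{\ep-2}\mathcal Q(\mathbb A,\mathbb B)
\quad\mbox{for}\ \mathbb A,\mathbb B\ge0 .
\end{equation}
By bilinearity it suffices to consider $\mathbb A=\xi\otimes\xi$ and $\mathbb B=\xi'\otimes\xi'$. Neither side changes if a multiple of $\xi$ is added to $\xi'$. We may thus take $\xi,\xi'$ orthonormal, and then \eqref{2conv} is the trace bound just stated.

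We apply \eqref{2conv} with $\mathbb A=\Sigma(x)$, $\mathbb B=\Sigma(y)$, $z=x-y$, and integrate in $x$ and $y$. After integration by parts, the left--hand side becomes
\[
2\int\big[S:(\mathbb H*\sigma)-F\cdot(\nabla\phi*\sigma)\big]\dx+2\int\!\!\int\phi(x-y)\,{\rm div}\Sigma(x)\cdot{\rm div}\Sigma(y)\dx\,\D y .
\]
The first integral is $\lesssim A^2$ by \eqref{Morrey} and \eqref{Riesz}. In the second we substitute ${\rm div}\Sigma={\rm div}S+F$ and move the derivatives to $\phi$. The result is $\lesssim A^2$, because $\phi\in L^\infty_{\rm loc}$, $\nabla\phi\in L^2_{\rm loc}$ and $\nabla^2\phi\in L^1_{\rm loc}$.
\end{proof}

\subsection{The momentum in a box}

Let $Q$ be a box with half--sides $L,L,\ell$ in some orthonormal frame, where $\ell\le L\le1$. Let $I$ be a time interval of length $\tau$. Dilations are taken about the centre. We assume that
\[
Z=I\times Q\subset Z^*=3I\times4Q\subset[0,T]\times\Omega .
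\]
In the frame of $Q$, we define
\begin{gather}
a=L/\ell,\qquad\Lambda={\rm diag}(1,1,a),\qquad\tilde e=\tr(\Lambda\mathbb M\Lambda),\nonumber\\
A_Z=\frac1L\iint_{Z^*}\tilde e+\frac1\tau\iint_{Z^*}|\Lambda\vm|+L^2\ell^{-3/2}\tau^{1/2}\|\Grad\vu\|_{L^2(Z^*)} .\label{AZ}
\end{gather}

\begin{Lemma}\label{Lbox}
For $0<r\le\min\{\ell,a\tau\}$ there is a set $X\subset Z$, empty if $a=1$, such that
\[
\iint_Xe\lesssim r^\ep\iint_{Z^*}\tilde e,\qquad
r^2\big\|[\,|\vm|1_{Z\setminus X}]_r\big\|^2_{L^2_{t,x}}\lesssim r^{2\ep}\Big(\iint_Ze+\frac{A_Z^2}{a}\Big).
\]
\end{Lemma}

\begin{proof}
{\bf Step 1: integration in time.} Take a cut--off $\zeta(t)$ equal to $1$ on $I$ and supported in $3I$, with $|\zeta'|\lesssim1/\tau$. Take a cut--off $\chi(x)$ equal to $1$ on $3Q$ and supported in $4Q$, with $|\Lambda^{-1}\Grad\chi|\lesssim1/L$. By \eqref{flux}, we have $\Div\Sigma=\Div S+F$ for
\[
\Sigma=\chi\int\zeta\mathbb M\dt,\qquad S=\chi\int\zeta\mathbb S\dt,\qquad
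F=\int\big[\zeta(\mathbb M-\mathbb S)\Grad\chi+\zeta'\chi\vm+\zeta\chi\vr\vc g\big]\dt .
\]
Let $x_Q$ be the centre of $Q$. In the variable $y=\Lambda(x-x_Q)/L$, the fields $L\ell\,\Lambda\Sigma\Lambda$, $L\ell\,\Lambda S\Lambda$ and $L^2\ell\,\Lambda F$ satisfy the hypotheses of Lemma \ref{Lbil}, with
\[
A=\ell^{1/2}\|\Lambda S\Lambda\|_{L^2_x}+\|\Lambda F\|_{L^1_x}\lesssim A_Z .
\]
Here we used $|\Lambda\mathbb M\Grad\chi|\lesssim\tilde e/L$, $|\Lambda\mathbb S\Grad\chi|\lesssim a^2|\mathbb S|/L$ and $a^2\vr\lesssim\tilde e$.

On $3Q$ we have $\Lambda\Sigma\Lambda\ge(\int_I\Pi\dt)\Lambda^2$. Furthermore,
\[
\mathcal Q(\Lambda^2,\Lambda\Sigma\Lambda)=(1+a^2)(\Sigma_{11}+\Sigma_{22})+2a^2\Sigma_{33}\ge a^2\tr\Sigma .
\]
We tile the space by cells $q$ of size $r\times r\times r/a$ and volume $V=r^3/a$, and keep those that meet $Q$. Their doubles lie in $3Q$ and have bounded overlap. Let $\Pi_q$, $e_q$, $\tilde e_q$ be the integrals of $\Pi$, $e$, $\tilde e$ over $I\times2q$. Two points of $2q$ are at distance $\lesssim r/L$ in the variable $y$. Hence Lemma \ref{Lbil} gives
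\begin{equation}\label{cells}
\sum_q\Pi_q\,e_q\lesssim r^{2-\ep}a^{-2}A_Z^2 .
\end{equation}

{\bf Step 2: the equation of continuity.} Choose smooth functions $1_q\le\phi_q\le1_{2q}$ with $|\Lambda^{-1}\Grad\phi_q|\lesssim1/r$, and set $R_q(t)=V^{-1}\int\vr\phi_q\dx$. Let $\langle\cdot\rangle$ denote the mean over $2q$. Then
\[
R_q^\gamma\lesssim\langle\vr\rangle^\gamma\lesssim\langle\Pi\rangle,\qquad R_q\lesssim a^{-2}\langle\tilde e\rangle,\qquad
|R_q'|\lesssim\frac1r\langle|\Lambda\vm|\rangle\le\frac1r\langle\vr\rangle^{1/2}\langle\tilde e\rangle^{1/2}.
\]
It follows that
\[
a\,R_q^{\frac{\gamma+1}2}+r\,\Big|\frac{\D}{\D t}R_q^{\frac{\gamma+1}2}\Big|\lesssim\big(\langle\Pi\rangle\langle\tilde e\rangle\big)^{1/2} .
\]
The supremum of a function on $I$ is bounded by its mean plus its variation. Since $r\le a\tau$, we obtain
\[
\sup_IR_q^{\frac{\gamma+1}2}\lesssim\frac{(\Pi_q\tilde e_q)^{1/2}}{rV}.
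\]
In the same way, $R_q^{\frac{\gamma-1}2}\langle|\vm|\rangle\lesssim(\langle\Pi\rangle\langle e\rangle)^{1/2}$. Multiplying the last two bounds and integrating, we get
\begin{equation}\label{onecell}
\iint_{I\times q}R_q^\gamma|\vm|\lesssim\frac{\Pi_q\,(e_q\tilde e_q)^{1/2}}{rV} .
\end{equation}

Let $X$ be the union of the sets $I\times(q\cap Q)$ for which $\tilde e_q>r^{-\ep}e_q$. It satisfies the first assertion. It is empty if $a=1$, since then $\tilde e=e$. Put $f=|\vm|1_{Z\setminus X}$, and $R(t,x)=R_q(t)$ for $x\in q$. We sum \eqref{onecell} over the remaining cells and use \eqref{cells}:
\begin{equation}\label{Rm}
\iint R^\gamma f\lesssim r^{-2-2\ep}\,\frac{A_Z^2}a .
\end{equation}

{\bf Step 3: splitting the density.} Let $R_0=r^{-2+2\ep}$, $f'=f1_{\{R\le R_0\}}$ and $f''=f-f'$. We have $\int_q\vr\dx\le VR_q$, and the cells meeting a ball of radius $r$ have total volume $\lesssim r^3$. Thus $[1_Z\vr/R]_r\lesssim1$, with the convention $0/0=0$. Also $[e1_Z]_r\lesssim r^{-3}$ by \eqref{K}. The Cauchy--Schwarz inequality now gives
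\[
[f']_r^2\lesssim R_0[e1_Z]_r,\qquad
[f'']_r^2\le[f''R^{-1/2}]_r\,[f''R^{1/2}]_r\lesssim r^{-3/2}R_0^{1/2-\gamma}\,[R^\gamma f]_r .
\]
Integrating and using \eqref{Rm}, we find
\[
r^2\|[f]_r\|^2_{L^2_{t,x}}\lesssim r^{2\ep}\iint_Ze+r^{2\gamma-\frac52-(2\gamma+1)\ep}\,\frac{A_Z^2}a .
\]
The last exponent is at least $12\ep-4\ep\ge2\ep$.
\end{proof}

\subsection{Interior estimates}

From now on, $h>0$ is small in terms of $\Omega$ and $T$. We put
\[
O_h=(h,T-h)\times\{d>h\},\qquad\mu_*=\tfrac43\mu+\lambda .
\]

\begin{Lemma}\label{Lint}
If $s\le h/16$, then
\begin{equation}\label{int1}
\iint_{O_h}|\vm|\,\mathcal I_s\lesssim s^\ep h^{-1/2}.
\end{equation}
Moreover, let $f=b(\vr)$, where $b$ is admissible and $|b(z)|+|zb'(z)|\le4$. Let $\zeta\in C^1_c(O_h)$ with $|\zeta|\le1$. Then
\begin{equation}\label{int2}
\Big|\iint\zeta\,(\Pi-\mu_*\Div\vu)(f-f_s)\Big|\lesssim s^\ep h^{-1/2}+s\|\zeta\|_{C^1}.
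\end{equation}
\end{Lemma}

\begin{proof}
Cover $O_h$ by a grid of sets $Z$ with $L=\ell=\tau=h/16$. Since $|\vm|\lesssim e$ and $\iint_{Z^*}e\lesssim h$, we have
\[
A_Z^2\lesssim\iint_{Z^*}\big(h^{-1}e+|\Grad\vu|^2\big).
\]
The functions $[\,|\vm|1_Z]_r$ are supported in the sets $Z^*$, which have bounded overlap. Lemma \ref{Lbox} therefore yields $r\|[\,|\vm|1_{O_h}]_r\|_{L^2}\lesssim r^\ep h^{-1/2}$. Now \eqref{int1} follows from \eqref{dual}.

For $0<s'<s$, let $\mathcal K=\nabla\Delta^{-1}(J_{s'}-J_s)$. By Newton's theorem, this smooth kernel is supported in $B(0,s)$ and satisfies $|\mathcal K(z)|\lesssim|z|^{-2}$, $|\nabla\mathcal K(z)|\lesssim|z|^{-3}$. The field $\Psi=\mathcal K*f$ is a gradient, with $|\Psi|\lesssim s$ and $\Div\Psi=f_{s'}-f_s$. The renormalized equation gives
\[
(\partial_t+\vu\cdot\Grad)\Psi=\int\nabla\mathcal K(x-y)\,(\vu(x)-\vu(y))f(y)\,\D y+\mathcal K*\big((b(\vr)-\vr b'(\vr))\Div\vu\big).
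\]
By \eqref{pot}, the modulus of the right--hand side is $\lesssim\sum_{j\ge0}\mathcal I_{2^{-j}s}$.

We test \eqref{flux} with $\zeta\Psi$. The term $\iint\zeta\vm\cdot(\partial_t+\vu\cdot\Grad)\Psi$ is $O(s^\ep h^{-1/2})$ by \eqref{int1}. The terms containing $\vc g$ or a derivative of $\zeta$ are $O(s\|\zeta\|_{C^1})$. As $\Grad\Psi$ is symmetric, two integrations by parts give
\[
\iint\zeta\,\mathbb S:\Grad\Psi=\mu_*\iint\zeta\,\Div\vu\,\Div\Psi+O(s\|\zeta\|_{C^1}).
\]
We obtain \eqref{int2} with $f_{s'}-f_s$ in place of $f-f_s$. It remains to let $s'\to0$, using dominated convergence.
\end{proof}

\subsection{Estimates near the boundary}

The function $d$ is of class $C^2$ in a layer $\{d\le2h_0\}$. There we define the normal stress
\[
N=\mathbb M:(\Grad d\otimes\Grad d)=\Pi+\vr(\vu\cdot\Grad d)^2 .
\]
The first estimate below is of a known type, see \cite{Kuk,PW}. The second gives a better exponent on a small patch, even if the patch changes position at every time step.

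\begin{Lemma}\label{Lwall}
We have
\begin{equation}\label{wall1}
\iint_{\{d<h\}}N\lesssim h^{1/2}.
\end{equation}
If $[0,T]$ is divided into intervals $I$ of equal length $\tau\in[h^{4/3},h^{2/3}]$, then
\begin{equation}\label{wall2}
\sum_I\ \sup_{y\in R^3}\int_I\int_{\{d<h\}\cap B(y,h^{1/2})}N\dx\dt\lesssim h^{2/3}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\bfphi$ be a Lipschitz field vanishing on $[0,T]\times\partial\Omega$. It can be approximated by smooth fields with compact spatial support whose derivatives stay bounded and converge a.e. Hence \eqref{flux} and \eqref{K} give
\begin{equation}\label{test}
\iint\mathbb M:\Grad\bfphi\lesssim\|\bfphi\|_{L^\infty}+\|\Grad\bfphi\|_{L^2}+\iint|\vm\cdot\partial_t\bfphi| .
\end{equation}
For $\bfphi=\min\{d/h,1\}\,\eta(d/h_0)\Grad d$, we have $\mathbb M:\Grad\bfphi=h^{-1}N1_{\{d<h\}}+O(e)$ and $\|\Grad\bfphi\|_{L^2}\lesssim h^{-1/2}$. This proves \eqref{wall1}.

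Now let $H=h^{2/3}$, choose any points $y_I$, and set
\[
W(t,x)=\max_I\ \eta\Big(\frac{|x-y_I|}{h^{1/2}}\Big)\,\eta\Big(\frac{{\rm dist}(t,I)}H\Big),\qquad
\bfphi=W\min\{d/h,1\}\,\eta(d/H)\,\Grad d .
\]
Then $W=1$ on each $I\times B(y_I,h^{1/2})$, while $|\Grad W|\lesssim h^{-1/2}$ and $|\partial_tW|\lesssim H^{-1}$. As $\mathbb M\ge0$, we have $|\mathbb M\Grad d|\le(Ne)^{1/2}$. Therefore
\[
\mathbb M:\Grad\bfphi\ge\frac1hWN1_{\{d<h\}}-C\Big(\frac NH+\frac{(Ne)^{1/2}}{h^{1/2}}+e\Big)1_{\{d<2H\}},\qquad
|\vm\cdot\partial_t\bfphi|\lesssim\frac NH1_{\{d<2H\}} .
\]
By \eqref{wall1} at height $2H$, the integrals of all these error terms are
\[
\lesssim H^{-1/2}+h^{-1/2}H^{1/4}+1\lesssim h^{-1/3}.
\]
At each time, $W$ is supported in $\lesssim H/\tau\le h^{-2/3}$ balls of radius $2h^{1/2}$. Each of them meets $\{d<h\}$ in a set of volume $\lesssim h^2$. Thus
\[
\|\Grad\bfphi\|_{L^2}^2\lesssim h^{-2}\,h^{-2/3}h^2+H(H^{-2}+h^{-1})\lesssim h^{-2/3}.
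\]
Now \eqref{test} gives $h^{-1}\iint_{\{d<h\}}WN\lesssim h^{-1/3}$, which implies \eqref{wall2}.
\end{proof}

\begin{Lemma}\label{Llayer}
We have $\displaystyle\iint_{\{d<h\}}\vr|\vu|^2\lesssim h^{\ep/2}$.
\end{Lemma}

\begin{proof}
By dyadic summation, it suffices to treat the layer $\Omega_h=\{h\le d<2h\}$.

{\bf Step 1: the boxes.} Let
\[
L=h^{3/4},\qquad\ell=h/8,\qquad a=8h^{-1/4},
\]
and divide $[0,T]$ into intervals $I$ of equal length $\tau\in[h^{5/4},2h^{5/4}]$. Note that $\ell\le a\tau$.

To each $x\in\Omega_h$ we attach a box $Q$ centred at $x$, with short axis $\Grad d(x)$. Since $d$ is $C^2$ and $L^2\ll\ell$, we have
\[
4Q\subset\{h/4<d<3h\}\cap B(x,h^{1/2}).
\]
For the same reason, two boxes whose fourfold dilates meet are each contained in a fixed dilate of the other. Take a maximal family for which the boxes $cQ$ are disjoint, where $c>0$ is a small constant. This family covers $\Omega_h$, and the dilates $4Q$ have bounded overlap.

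On $4Q$, the short axis differs from $\Grad d$ by $O(L)$. Since $aL\le1$, this gives $\tilde e\lesssim e+h^{-1/2}N$. Writing $\tilde e_Z=\iint_{Z^*}\tilde e$, we deduce from \eqref{wall1} that
\begin{equation}\label{sumZ}
\sum_Z\tilde e_Z\lesssim1 .
\end{equation}

{\bf Step 2: good intervals.} We call $I$ good if $3I\subset[0,T]$ and
\[
\int_{3I}\int_{\{d<3h\}}(e+h^{-1/2}N)\dx\dt\le\tau h^{-\ep},\qquad\max_Q\iint_{3I\times4Q}\Pi\le\tau h^{2/3-\ep}.
\]
By Lemma \ref{Lwall} at height $3h$ and Chebyshev's inequality, the other intervals have total length $\lesssim h^\ep$.

Let $I$ be good and $Z=I\times Q$. Then $\tilde e_Z\lesssim\tau h^{-\ep}$. Using $\vr^{5/4}\lesssim\Pi$, H\"older's inequality and $\ep\le1/24$, we get
\[
\iint_{Z^*}\vr\lesssim(\tau h^{2/3-\ep})^{4/5}(\tau h^{5/2})^{1/5}\le\tau h .
\]
Hence $(\iint_{Z^*}|\Lambda\vm|)^2\lesssim\tau h\,\tilde e_Z$. As $L^2\ell^{-3/2}\lesssim1$, the definition \eqref{AZ} yields
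\[
A_Z^2\lesssim\Big(\frac{\tau h^{-\ep}}{L^2}+\frac h\tau\Big)\tilde e_Z+\tau\|\Grad\vu\|^2_{L^2(Z^*)} .
\]
Both $\tau/L^2$ and $h/\tau$ are comparable to $a$. By \eqref{sumZ},
\begin{equation}\label{sumA}
\sum_{I\ {\rm good}}\ \sum_Q\frac{A_Z^2}a\lesssim h^{-\ep}.
\end{equation}

{\bf Step 3: conclusion.} We remove from $(0,T)\times\Omega_h$:
\begin{itemize}
\item the intervals that are not good;
\item the times at which $\|\vu\|^2_{W^{1,2}}>h^{-\ep}$;
\item the sets $X$ of Lemma \ref{Lbox}, for all $Z$ with $I$ good and all $r=2^{-j}\ell$, $j\ge0$.
\end{itemize}
By \eqref{K} and \eqref{sumZ}, the integral of $e$ over the removed set is $\lesssim h^\ep$. Let $G$ be what remains. Lemma \ref{Lbox} and \eqref{sumA} give $r\|[\,|\vm|1_G]_r\|_{L^2}\lesssim r^\ep h^{-\ep/2}$ for $r=2^{-j}\ell$. By \eqref{pot} and \eqref{dual},
\[
\iint_G|\vm|\,|\vu-\vu_\ell|\lesssim h^{\ep/2}.
\]

Since $\vr|\vu|^2\le2|\vm||\vu-\vu_\ell|+\vr|\vu_\ell|^2$, it remains to estimate the last term. Let $\gamma'\ge3$ be the conjugate exponent of $\gamma$. Young's inequality gives
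\[
\|\vu_\ell\|^2_{L^{2\gamma'}(\Omega_h)}\lesssim h^{2-3/\gamma}\|\vu\|^2_{L^6(\Omega)}.
\]
By \eqref{wall1}, $\int_0^T\|\vr\|_{L^\gamma(\Omega_h)}\dt\lesssim h^{1/(2\gamma)}$. Consequently,
\[
\iint_G\vr|\vu_\ell|^2\lesssim h^{2-\frac5{2\gamma}-\ep}\le h^\ep,
\]
because $2-\frac5{2\gamma}=12\ep/\gamma\ge8\ep$.
\end{proof}

\subsection{Proof of Theorem \ref{Ttail}}

We may assume that $k$ is large.

For the kinetic energy, take $s=1/k$ and $h=s^\ep$. By Lemma \ref{Llayer} and \eqref{K}, the complement of $O_h$ and the times with $\|\vu\|_{W^{1,2}}>1/h$ contribute $\lesssim h^{\ep/2}$. Elsewhere $|\vu_s|\le Cs^{-1/2}h^{-1}\le k/2$, so $|\vu|>k$ implies $\vr|\vu|^2\le2|\vm||\vu-\vu_s|$. By \eqref{pot} and \eqref{int1}, this part contributes $\lesssim s^{\ep/2}$.

For the pressure, take $s=k^{-1/4}$, $h=s^\ep$ and $f=T_k(\vr)/k$. Then
\[
1_{\{\vr>k\}}\le f\le\min\{2,\vr/k\},\qquad f_s\lesssim s^{-3}k^{-1}=s,\qquad\|f\|_{L^2}\lesssim k^{-1/2}.
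\]
We use \eqref{int2} with $\zeta\ge0$ equal to $1$ on $O_{2h}$ and $\|\zeta\|_{C^1}\lesssim1/h$. It gives $\iint_{O_{2h}}\Pi f\lesssim s^{\ep/2}$. The complement of $O_{2h}$ contributes $\lesssim h^{1/2}=s^{\ep/2}$, by \eqref{wall1} and \eqref{K}.

Thus \eqref{tail} holds with $\kappa=\ep^2/2$. \qed

\section{Existence theory for the Navier--Stokes system}\label{E}

We return to a pressure satisfying \eqref{EOS} with any $\gamma>5/4$. The extended data space is
\[
\mathcal D_E=\big\{[\vr_0,\vm_0,\En_0,\vc d_B]\ \big|\ \vc d_B\ \mbox{satisfies \eqref{dB}},\ \En(\vr_0,\vm_0|\vu_B)\le\En_0<\infty\big\},
\]
where $[\vr_0,\vm_0]$ now carries the norm topology of $L^\gamma\times L^{\frac{2\gamma}{\gamma+1}}$. The trajectory space is
\[
\mathcal T=C_{\rm loc}([0,\infty);W^{-3,2}(\Omega;R^4)).
\]
Both are Polish spaces. For $\delta\ge0$, we set $p_\delta=p+\delta\vr^{\gamma+1}$ and $P_\delta=P+\frac\delta\gamma\vr^{\gamma+1}$.

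\begin{Proposition}[Weak sequential stability]\label{Pstab}
Let $0\le\delta_n\to0$ and $z_n\to z$ in $\mathcal D_E$. Let $[\vr_n,\vm_n]$ be finite energy weak solutions with pressure $p_{\delta_n}$ and data $z_n$. Then a subsequence converges in $\mathcal T$ to a finite energy weak solution with pressure $p$ and data $z$.
\end{Proposition}

\begin{proof}
We work on a fixed interval $(0,T)$ and pass to subsequences freely. Bars denote weak limits.

{\bf Step 1: bounds and the convective term.} We have $p_\delta\le C(C+P_\delta)$ uniformly in $\delta$. Hence \eqref{en}, Korn's inequality and Gronwall's lemma give \eqref{K} for $\Pi_n=1+p_{\delta_n}(\vr_n)$, uniformly in $n$. They also give
\begin{equation}\label{out}
\int_0^T\int_{\partial\Omega}\vr_n^\gamma\,|\vu_{B,n}\cdot\vn|\,\D S\dt\le C .
\end{equation}
By the equations and the Arzel\`a--Ascoli theorem,
\[
[\vr_n,\vm_n]\to[\vr,\vm]\ \mbox{in}\ C_{\rm weak}([0,T];L^\gamma\times L^{\frac{2\gamma}{\gamma+1}}),\qquad\vu_n\rightharpoonup\vu\ \mbox{in}\ L^2(0,T;W^{1,2}).
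\]
As $\gamma>6/5$, the embedding $L^\gamma\subset W^{-1,2}$ is compact, so $\vm=\vr\vu$.

By Theorem \ref{Ttail}, the functions $\vr_n|\vu_n|^2$ and $\Pi_n$ are equi--integrable in $(0,T)\times\Omega$, and $\delta_n\vr_n^{\gamma+1}\to0$ in $L^1$. For fixed $s$, we have $\vm_n\otimes(\vu_n)_s\to\vm\otimes\vu_s$ in the sense of distributions. By \eqref{pot} and \eqref{int1},
\[
\|\Ov{\vm\otimes\vu}-\vm\otimes\vu_s\|_{L^1(O_h)}\lesssim s^\ep h^{-1/2}.
\]
Letting $s\to0$, we conclude that $\vm_n\otimes\vu_n\rightharpoonup\vm\otimes\vu$ in $L^1((0,T)\times\Omega)$.

{\bf Step 2: the effective viscous flux.} Let $\xi=\xi_{t,x}$ be a random variable whose law is the Young measure of $\vr_n$. Thus $\vr=\Ex\xi$, $\Ov p=\Ex p(\xi)$ and $\Ov b=\Ex b(\xi)$ for admissible $b$.

By \eqref{ren}, $b(\vr_n)\to\Ov b$ in $C_{\rm weak}([0,T];L^2)$. Hence $b(\vr_n)\vu_n\rightharpoonup\Ov b\vu$, and $b(\vr_n)_s\to\Ov b_s$ locally uniformly. We let $n\to\infty$ and then $s\to0$ in \eqref{int2}. This gives
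\begin{equation}\label{evf}
\Ex[p(\xi)b(\xi)]-\Ov p\,\Ov b=\mu_*\big(\Ov{b\,\Div\vu}-\Ov b\,\Div\vu\big).
\end{equation}
The left--hand side equals $\frac12\Ex[(p(\xi)-p(\xi'))(b(\xi)-b(\xi'))]$, where $\xi'$ is an independent copy of $\xi$. It is non--negative if $b$ is non--decreasing.

Let $f_k=\Ex T_k(\xi)$, so that $f_k\uparrow\vr$. By \eqref{EOS},
\[
(p(x)-p(y))(T_k(x)-T_k(y))\ge c|T_k(x)-T_k(y)|^{\gamma+1}-C
\]
uniformly in $k$. For $b=T_k$, the right--hand side of \eqref{evf} is the weak limit of $\mu_*(T_k(\vr_n)-f_k)\Div\vu_n$. Therefore
\[
\iint\Ex|T_k(\xi)-f_k|^{\gamma+1}\le C+C\Big(\iint\Ex|T_k(\xi)-f_k|^2\Big)^{1/2}.
\]
By H\"older's inequality and Fatou's lemma, we deduce
\begin{equation}\label{osc}
\sup_k\iint\Ex|T_k(\xi)-f_k|^{\gamma+1}<\infty,\qquad\Ex|\xi-\vr|\in L^2((0,T)\times\Omega).
\end{equation}

{\bf Step 3: no oscillations enter through the boundary.} A compact subset of $\Gamma_{\rm in}$ lies in the inflow boundary of $\vu_{B,n}$ for large $n$. We may thus pass to the weak limit in \eqref{ren}. We test the limit with $\phi\,(1-d/h)_+$, where $\phi\in C^1_c((0,T)\times(\Omega\cup\Gamma_{\rm in}))$, and use the Poincar\'e inequality
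\begin{equation}\label{Hardy}
\frac1h\iint_{\{d<h\}}|\vu-\vu_B|\le Ch^{1/2}.
\end{equation}
We obtain
\[
\lim_{h\to0}\frac1h\iint_{\{d<h\}}\Ov b\,\phi\,(\vu_B\cdot\Grad d)_+=\int_0^T\int_{\Gamma_{\rm in}}b(\vr_B)\,\phi\,|\vu_B\cdot\vn|\,\D S\dt .
\]
This extends to all $\phi\in C([0,T]\times\Ov\Omega)$, since $\Ov b$ is bounded and the continuous weight $(\vu_B\cdot\Grad d)_+$ vanishes on $\partial\Omega\setminus\Gamma_{\rm in}$. We extend $\vr_B$ continuously to $\Ov\Omega$ and take $(b,\phi)=(T_k^2,1)$, $(T_k,\vr_B)$ and $(1,\vr_B^2)$. For $k\ge\max\vr_B$, this yields
\begin{equation}\label{trace}
\lim_{h\to0}\frac1h\iint_{\{d<h\}}\Ex|T_k(\xi)-\vr_B|^2\,(\vu_B\cdot\Grad d)_+=0 .
\end{equation}

{\bf Step 4: strong convergence of the density.} Define admissible convex functions $B_j$ by
\[
B_j''(z)=\frac{\eta(z/j)}{z+1/j},\qquad B_j'(2j)=0,\qquad B_j(0)=0 .
\]
Then $\theta_j(z)=zB_j'(z)-B_j(z)$ is admissible, $0\le\theta_j'\le1$, and $\theta_j(z)\uparrow z$ as $j\to\infty$.

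Let $k\ge\max\{4j,\max\vr_B\}$ and $D=\Ov{B_j}-B_j(f_k)$. Since $B_j\circ T_k=B_j$, the bounded function $D$ vanishes initially. By Jensen's inequality and Taylor's formula,
\[
0\le D\le C(j)\,\Ex|T_k(\xi)-f_k|^2\le C(j)\,\Ex|T_k(\xi)-\vr_B|^2 .
\]
The function $f_k$ solves
\[
\partial_tf_k+\Div(f_k\vu)=G_k:=\Ov{(T_k-\vr T_k')\Div\vu}.
\]
We apply \eqref{DPL} with $b=B_j$ and subtract the result from the equation for $\Ov{B_j}$. Using \eqref{evf} with $b=\theta_j$, we get
\[
\partial_tD+\Div(D\vu)\le\big(\theta_j(f_k)-\Ov{\theta_j}\big)\Div\vu-B_j'(f_k)G_k .
\]
We test this with $\min\{d/h,1\}$. By \eqref{Hardy} and \eqref{trace}, the flux term $h^{-1}\iint_{\{d<h\}}D\,\vu\cdot\Grad d$ has a non--positive upper limit as $h\to0$. Hence
\begin{equation}\label{defect}
\frac1T\iint D\le C\|\theta_j(f_k)-\Ov{\theta_j}\|_{L^2}+C(j)\iint_{\{f_k\le2j\}}|G_k| .
\end{equation}

We have $0\le T_k(z)-zT_k'(z)\le T_k(z)1_{\{z>k\}}$. Moreover, if $\xi>k$ and $f_k\le2j$, then $T_k(\xi)-f_k\ge T_k(\xi)/2\ge k/2$. By the Cauchy--Schwarz inequality and \eqref{osc}, the last integral in \eqref{defect} is at most $Ck^{(1-\gamma)/2}$. Letting $k\to\infty$, we obtain
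\[
\iint\big(\Ex B_j(\xi)-B_j(\vr)\big)\le C\|\theta_j(\vr)-\Ex\theta_j(\xi)\|_{L^2}.
\]
The function on the right tends to zero pointwise as $j\to\infty$, and is dominated by $\Ex|\xi-\vr|\in L^2$. The integrand on the left is non--negative. It is also non--decreasing in $j$, because $B_{j+1}-B_j$ is convex. It therefore vanishes for every $j$. As $B_j$ is strictly convex on $[0,j]$, the Young measure is a Dirac mass, and $\vr_n\to\vr$ in $L^1$.

{\bf Step 5: the limit.} By equi--integrability, $p_{\delta_n}(\vr_n)\to p(\vr)$ and $P_{\delta_n}(\vr_n)\to P(\vr)$ in $L^1((0,T)\times\Omega)$. Together with Step 1, this lets us pass to the limit in all volume integrals in \eqref{cont}--\eqref{en}. For the dissipation we use weak lower semicontinuity.

By \eqref{out}, the boundary densities converge weakly in $L^\gamma$ on each set $\{\vu_B\cdot\vn>\beta\}$, $\beta>0$. By H\"older's inequality, the mass flux through $\{|\vu_B\cdot\vn|\le\beta\}$ is $O(\beta^{1-1/\gamma})$ for large $n$. This defines the limit boundary density and gives \eqref{cont}. Finally, the outflow integral of $P(\vr)$ is lower semicontinuous, since $P$ is convex and bounded below. This gives \eqref{en}.
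\end{proof}

\begin{Proposition}[Global--in--time weak solution]\label{Pex}
For every $z\in\mathcal D_E$ there is a finite energy weak solution with data $z$.
\end{Proposition}

\begin{proof}
We use \cite[Proposition 4.1]{FF}, which is based on \cite{CJN}. It gives the present statement when the exponent in \eqref{EOS} exceeds $3/2$, except that \eqref{ren} is asserted only for test functions supported in $[0,\infty)\times\Omega$.

Set $\delta_n=n^{-2}$, $\vr_{0,n}=\min\{\vr_0,n\}$ and $\vm_{0,n}=\vm_0\min\{1,n/\vr_0\}$. The energies of these data, computed with $P_{\delta_n}$, tend to $\En(\vr_0,\vm_0|\vu_B)$. They are therefore bounded by numbers $\En_{0,n}\to\En_0$. The pressure $p_{\delta_n}$ satisfies \eqref{EOS} with exponent $\gamma+1>2$, so the quoted result provides a solution, whose density is square integrable.

We check that this solution satisfies \eqref{ren} up to $\Gamma_{\rm in}$, by the extension argument of \cite{CJN}. Extend $\vu_B$ to a $C^1$ field on $R^3$, and let $x_0\in\Gamma_{\rm in}$. The field is transversal to $\partial\Omega$ at $x_0$. In a small ball about $x_0$, the method of characteristics gives a continuous renormalized solution $\hat\vr>0$ of $\Div(\hat\vr\vu_B)=0$, with $\hat\vr=\vr_B$ on $\partial\Omega$.

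Extend $[\vr_n,\vu_n]$ by $[\hat\vr,\vu_B]$ outside $\Omega$. By \eqref{cont}, the extension solves the equation of continuity in the ball, and by \eqref{DPL} it is renormalized there. Subtracting Green's formula for $b(\hat\vr)\vu_B$ in the exterior part gives \eqref{ren} near $x_0$. A partition of unity gives \eqref{ren} in full.

The conclusion now follows from Proposition \ref{Pstab}.
\end{proof}

\section{Measurable semiflow selection}\label{S}

We follow the procedure of \cite{Kry,CK}, as in \cite{Bas,BFH,FF}. For $z\in\mathcal D_E$, let $\mathcal U(z)\subset\mathcal T$ be the set of finite energy weak solutions with data $z$. For $\omega=[\vr,\vm]\in\mathcal U(z)$ and $s\ge0$, we put
\[
z_s=[\vr(s),\vm(s),\Ecd(s),\vc d_B].
\]
It belongs to $\mathcal D_E$ by \eqref{cg}.

\begin{Proposition}[Semiflow selection]\label{Psel}
There is a Borel map $\vc U:\mathcal D_E\to\mathcal T$ such that $\vc U(z)\in\mathcal U(z)$ and
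\[
\vc U(z)(s+t)=\vc U(z_s)(t)\quad\mbox{for all}\ s,t\ge0,
\]
where $z_s$ is computed along $\vc U(z)$.
\end{Proposition}

\begin{proof}
By Propositions \ref{Pstab} and \ref{Pex}, each $\mathcal U(z)$ is non--empty and compact. Moreover, if $z_n\to z$, every sequence $\omega_n\in\mathcal U(z_n)$ has a limit point in $\mathcal U(z)$. A map with these properties is Borel for the Hausdorff metric on compact sets \cite[Lemma 12.1.8]{SV}.

Recall that $\vr$ is strongly and $\vm$ weakly continuous in time, and that $\Ecd(s)$ is the left limit of the energy. Splitting \eqref{cont}--\eqref{en} at time $s$, we obtain two properties for every $\omega\in\mathcal U(z)$.
\begin{itemize}
\item {\bf Shift.} The path $\omega(s+\cdot)$ belongs to $\mathcal U(z_s)$.
\item {\bf Continuation.} If $\omega'\in\mathcal U(z_s)$, then the path that follows $\omega$ up to time $s$ and $\omega'(\cdot-s)$ afterwards belongs to $\mathcal U(z)$.
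\end{itemize}

Consider the functionals $\int_0^\infty\exp(-jt)\beta(\omega(t))\dt$, where $j=1,2,\dots$ and $\beta$ runs through a countable family of bounded continuous functions separating the points of $W^{-3,2}$. These functionals are continuous and separate the points of $\mathcal T$.

Replace $\mathcal U(z)$ by the set of minimizers of one such functional. The new map has non--empty compact values and is Borel \cite[Lemma 12.1.7]{SV}. The functional is the sum of an integral over $[0,s]$ and $\exp(-js)$ times its value at the shifted path. Hence the new map retains both properties above.

We repeat this for all the functionals in turn. The resulting compact sets decrease to a single point $\vc U(z)$. The map $\vc U$ is Borel, being a pointwise limit in the Hausdorff metric, and it inherits the shift property.
\end{proof}

\section{Statistical solutions -- proof of Theorem \ref{Tmain}}\label{P}

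\subsection{The exceptional times}

Let $\kappa$ be the exponent of Theorem \ref{Ttail}, and fix
\[
1-\frac{\kappa}{2\gamma+16}<\alpha<1 .
\]
An \emph{$\alpha$--measure} is a Borel measure $\nu$ with compact support in $(0,\infty)$ such that $\nu(I)\le|I|^\alpha$ for all intervals $I$.

\begin{Proposition}\label{Pdim}
For every finite energy weak solution and every $\alpha$--measure $\nu$, we have $\Ecd(t)=\En(t)$ for $\nu$--a.a. $t$.
\end{Proposition}

\begin{proof}
Let ${\rm supp}\,\nu\subset(0,T)$. In this proof, constants may depend on the solution and on $T$. We extend $\vv=\vu-\vu_B$ by zero. For large $k$, set
\[
s=k^{-5},\qquad\vv^k=\vv\min\{1,k/|\vv|\},\qquad\vw^k=J_s*(1_{\{d>2s\}}\vv^k).
\]
For a.a. time, $\vw^k\in C^1_c(\Omega;R^3)$, and
\[
|\vw^k|\le k,\qquad|\Grad\vw^k|\lesssim k^6,\qquad\|\vv^k-\vw^k\|_{L^2}\lesssim s\|\Grad\vv\|_{L^2}.
\]
By interpolation,
\[
\intO{\vr|\vv^k-\vw^k|^2}\le\|\vr\|_{L^{5/4}}\|\vv^k-\vw^k\|_{L^{10}}^2\lesssim k^{-2/5}\|\Grad\vv\|_{L^2}^{2/5}.
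\]
Combining this with Theorem \ref{Ttail}, we find that
\begin{equation}\label{Rk}
\mathcal R_k(t):=\intO{\big[\vr|\vv-\vw^k|^2+p(\vr)1_{\{\vr>k\}}\big]}\quad\mbox{satisfies}\quad\int_0^T\mathcal R_k\dt\lesssim k^{-\kappa}.
\end{equation}

For a fixed $\vw\in C^1_c(\Omega;R^3)$, consider
\[
\En_{\vw,k}(t)=\intO{\Big[(\vm-\vr\vu_B)\cdot\vw-\frac12\vr|\vw|^2+P(T_k(\vr))\Big](t)} .
\]
We complete the square, and use that $P$ is increasing for large arguments. This shows that $\En_{\vw,k}(t)\le\En(t)$ for \emph{every} $t$. It also shows that, for a.a. $t'$ and the choice $\vw=\vw^k(t')$,
\[
\En(t')\le\En_{\vw,k}(t')+C\mathcal R_k(t').
\]

For this $\vw$, we estimate the increments of $\En_{\vw,k}$. By \eqref{cont} and \eqref{mom}, those of the terms containing $\vw$ are $\lesssim k^7|t-t'|^{1/2}$. For the last term we use \eqref{ren} with $b=P(T_k+\beta)$, $0<\beta<1$, and the test function $\min\{d/h,1\}$. We have
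\[
|b(z)|+|zb'(z)|\lesssim k^\gamma,\qquad\frac1h\int_{\{d<h\}}|\vu|\dx\lesssim\|\vu\|_{W^{1,2}(\Omega)}.
\]
Letting $h\to0$ and $\beta\to0$, we see that the increments of the last term are $\lesssim k^\gamma|t-t'|^{1/2}$. Altogether,
\[
\En(t')\le\En(t)+C\mathcal R_k(t')+Ck^{\gamma+7}|t-t'|^{1/2}\quad\mbox{for all}\ t\ \mbox{and a.a.}\ t' \ \mbox{in}\ (0,T).
\]

We average over $t'\in(t-\tau_k,t)$, where $\tau_k=k^{-2\gamma-16}$. By \eqref{cg},
\[
0\le\Ecd(t)-\En(t)\le C\liminf_{k\to\infty}\frac1{\tau_k}\int_{t-\tau_k}^t\mathcal R_k(t')\,\D t' .
\]
Fatou's lemma, Tonelli's theorem and \eqref{Rk} now give
\[
\int(\Ecd-\En)\,\D\nu\lesssim\liminf_{k\to\infty}\tau_k^{\alpha-1}k^{-\kappa}=0 .\qedhere
\]
\end{proof}

\subsection{End of the proof}

We embed $\mathcal D$ into $\mathcal D_E$ by setting $\En_0=\En(\vr_0,\vm_0|\vu_B)$. This embedding is Borel: the energy is lower semicontinuous, and the Lebesgue norms generate the same Borel sets as the $W^{-3,2}$ norm. Define
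\[
U_t(z)=[\vc U(z)(t),\vc d_B],
\]
and let $M_t\mathcal V$ be the pushforward of $\mathcal V$ under $U_t$. The first item of Definition \ref{Dstat} holds by construction.

By \eqref{cg}, the set
\[
\mathcal B=\big\{(s,z)\in(0,\infty)\times\mathcal D\ \big|\ \Ecd(s)>\En(s)\ \mbox{along}\ \vc U(z)\big\}
\]
is Borel. If $(s,z)\notin\mathcal B$, then $z_s$ is the image of $U_s(z)$ under the embedding. In that case Proposition \ref{Psel} gives $U_{t+s}(z)=U_t(U_s(z))$ for all $t\ge0$. Hence \eqref{semi} holds with the Borel set
\[
\mathcal N=\big\{s>0\ \big|\ \mathcal V\{z\,|\,(s,z)\in\mathcal B\}>0\big\}.
\]
By Proposition \ref{Pdim} and Tonelli's theorem, $\nu(\mathcal N)=0$ for every $\alpha$--measure $\nu$. By Frostman's lemma \cite[Theorem 8.8]{Mat}, a Borel set of positive $\alpha$--dimensional Hausdorff measure carries a nonzero $\alpha$--measure. So $\mathcal N$ has zero $\alpha$--dimensional Hausdorff measure. In particular, $\{M_t\}_{t\ge0}$ is a statistical solution.

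We derive \eqref{Liou} as in \cite{FF}. Along a solution, the first $2n$ components of $Y$ are absolutely continuous, and their derivatives are the corresponding components of $\mathcal F$. The last component satisfies $\En'\le\mathcal P$ in the sense of \eqref{en}. We extend $Y$ by $Y(z)$ and $\mathcal F$ by zero for $t<0$, mollify in time, and apply the chain rule. As $\Phi$ is non--decreasing in the last variable, we obtain in the limit
\[
-\int_0^\infty\psi'\,\Phi(Y(U_tz))\dt\le\psi(0)\Phi(Y(z))+\int_0^\infty\psi\,\nabla\Phi(Y(U_tz))\cdot\mathcal F(t;z)\dt .
\]

All terms are Borel functions of $z$. Indeed, \eqref{mom} and \eqref{cont} express the quantities $\iint\mathbb S:\Grad\bfphi$ and $\int\!\int_{\partial\Omega}\varphi\vr\,\vu_B\cdot\vn$ through $[\vr,\vm,\vc d_B]$. Countably many of these continuous linear functionals separate points. They therefore determine $\vu-\vu_B\in L^2(0,T;W^{1,2}_0)$ and $\vr\,\vu_B\cdot\vn\in L^1((0,T)\times\partial\Omega)$ as Borel functions of $z$. Integration with respect to $\mathcal V$ gives \eqref{Liou}. \qed

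\section{Conclusion}\label{C}

Statistical solutions with general in/out flow exist for $\gamma>5/4$, and their semigroup property fails at most on a set of times of dimension less than one. Theorem \ref{Ttail} uses no boundary condition, so it applies equally to other boundary value problems for which \eqref{K} holds. Two questions are not settled here.
\begin{itemize}
\item {\bf The range $1<\gamma\le5/4$.} The exponent $5/4$ is needed at the end of the proof of Lemma \ref{Lbox}, and again in Lemma \ref{Llayer}. A better interior estimate, such as a local version of that in \cite{LZ}, would thus have to be accompanied by a better estimate at the boundary.
\item {\bf The semigroup property at all times.} If $\mathcal N$ were always empty, the selected solutions would satisfy $\Ecd(s+)=\En(s)$ for every $s$. This is the problem of strong right continuity pointed out in \cite{FF}. Proposition \ref{Pdim} bounds the dimension of the set where this identity fails, but does not show that the set is empty.
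\end{itemize}

\end{document}
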